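\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\begin{center}
{\bf\large On explicit integrable discretisations of arbitrary order\\ for the general two component Volterra system}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For every $s\ge1$ we construct a time discretisation of the general two component Volterra system which is explicit, of finite range, birational, completely integrable and accurate to order $2s$. Apart from a change of variables needed only at input and output, a time step costs fewer than $3s/2$ elementary updates per variable. We give the Lax matrices, the commuting integrals and the $N$-soliton solution, a second version which keeps real data real, and the corresponding schemes for the Lotka-Volterra equation.
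\end{abstract}

\section{Introduction}

An integrable lattice equation usually has many integrable time discretisations, and the choice matters as soon as the map is meant to follow the original flow. One would like the map to be integrable, to have a high order of accuracy, and to be {\it explicit and of finite range}, so that each new value is a function of a fixed number of neighbouring old values. Integrability will have two meanings here: that of Liouville on a periodic chain, and that of Hirota, namely the existence of an $N$-soliton solution with free wave numbers and phases.

The standard methods supply two of these three properties. B\"acklund transformations give integrable maps which keep the Lax matrix of the flow. The recipe of Suris \cite{suris} accepts any function of this matrix, and hence in principle any order. But the maps of this family are implicit \cite{suris,tsuchida} or involve the whole chain \cite{zullo,fishnet}. Light-cone discretisations \cite{hirota,volkov,fv}, now also called integrable Trotterisations \cite{vzp}, are explicit and of finite range, but they are leapfrog schemes of order two. Composition methods \cite{yoshida} are explicit and reach any order, but nothing makes them integrable, and splitting schemes are known to produce chaos in the Toda chain \cite{chaos}.

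In this paper we obtain all three properties for the general two component Volterra system, which goes back to Hirota and Satsuma \cite{hs}. Babalic and Carstea \cite{bc} found two discretisations of it with $N$-soliton solutions, and later treated related multicomponent systems \cite{bc2}. Both schemes of \cite{bc} are implicit and of order one. The schemes below are explicit and have any prescribed even order. They also cover the case $c_1^2=4c_0c_2$, which the normal form of \cite{bc} excludes. We know of no earlier explicit integrable discretisation of finite range and of order above two, either for this system or for its scalar reductions.

Several ingredients are known. The elementary update, its Yang-Baxter property and its Lax matrix are, in other variables, those of Volkov and Faddeev \cite{volkov,fv}, whose map is our case $s=1$. Commuting maps are obtained from translations in an affine Weyl group in \cite{kny,veselov}. For quantum spin chains, a similarity transformation makes the dependence on inhomogeneities symmetric \cite{maillet}, so that only their power sums matter \cite{bbl,jkls}. Conjugating a scheme to raise its order is called processing in numerical analysis \cite{hlw}. The new step is a periodic choice of complex lattice parameters of two kinds. Some come from a Pad\'e approximant and produce the time step. The others cancel the low power sums, and this removes the error caused by the inhomogeneity of the lattice.

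\section{Explicit discretisation of the general Volterra system}

We study the equations
\begin{equation}\label{sys}
\begin{aligned}
\dot Q_n&=(c_0+c_1Q_n+c_2Q_n^2)(R_{n+1}-R_{n-1}),\\
\dot R_n&=(c_0+c_1R_n+c_2R_n^2)(Q_{n+1}-Q_{n-1}).
\end{aligned}
\end{equation}
Let $c_2\ne0$; the other case is treated in Section 4. Put $u_n=Q_n+c_1/(2c_2)$, $v_n=R_n+c_1/(2c_2)$ and take $c_2t$ as the time. Each of the interlaced sequences $(\dots,u_0,v_1,u_2,\dots)$ and $(\dots,v_0,u_1,v_2,\dots)$ then solves
\begin{equation}\label{chain}
\dot x_n=(\kappa+x_n^2)(x_{n+1}-x_{n-1}),\qquad \kappa=\frac{4c_0c_2-c_1^2}{4c_2^2}.
\end{equation}
It is therefore enough to discretise (\ref{chain}) and to apply the same map to both sequences. We write $\varphi_t$ for the flow of (\ref{chain}) on bounded complex sequences, $\|x\|=\sup_n|x_n|$, and $\delta$ for the time step.

For comparison, in both schemes of \cite{bc} one step multiplies a wave $p^n$ on the background $\alpha$ by
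$$\frac{p+\epsilon\Delta}{p+\epsilon\Delta p^2}=\exp\Big(\epsilon\Delta(p^{-1}-p)-\frac{\Delta^2}{2}(p^{-2}-p^2)+\dots\Big),$$
where $\Delta=\delta(1+\alpha^2)$ and $\epsilon=\pm1$. The term in $\Delta^2$ limits the order to one, and the pole at $p=-\epsilon/\Delta$ shows that the range is infinite.

\medskip\noindent{\bf Gates and moves.} The {\it gate} $G_n(h)$ changes only the two neighbours of the site $n$:
\begin{equation}\label{gate}
x_{n-1}\to\frac{x_{n-1}+\kappa hx_n}{1-hx_{n-1}x_n},\qquad
x_{n+1}\to\frac{x_{n+1}-\kappa hx_n}{1+hx_nx_{n+1}}.
\end{equation}
Its inverse is $G_n(-h)$. Call edge $n$ the edge between the sites $n-1$ and $n$, and give it a complex {\it label} $a_n$ with $|\kappa a_n|<1$. The {\it move} $\pi_n$ applies $G_n(h(a_n,a_{n+1}))$, where
$$h(a,b)=\frac{a-b}{1-\kappa^2ab},$$
and then exchanges the labels $a_n$ and $a_{n+1}$. In products of maps the rightmost factor acts first. The moves satisfy (see the Appendix)
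\begin{equation}\label{cox}
\pi_n^2=\id,\qquad \pi_n\pi_{n+1}\pi_n=\pi_{n+1}\pi_n\pi_{n+1},\qquad \pi_n\pi_l=\pi_l\pi_n\quad(|n-l|\ge2).
\end{equation}

Let the labels have period $M\ge2$ and write $\ba=(a_1,\dots,a_M)$. The edges $1,\dots,M$ form a {\it cell}, and so do their translates by multiples of $M$. The {\it layer} $\hat\pi_i$ is the product of the commuting moves $\pi_n$ with $n\equiv i \pmod M$. By (\ref{cox}) the layers obey the defining relations of the affine symmetric group \cite[Section 8.3]{bb}. Hence a product of layers depends only on the permutation $\sigma$ of the edges which it performs. We denote its action on the fields by $R_\sigma(\ba)$ and the new labels by $\sigma\ba$, so that
\begin{equation}\label{cocycle}
R_{\rho\sigma}(\ba)=R_\rho(\sigma\ba)R_\sigma(\ba).
\end{equation}
The layers $\hat\pi_1,\dots,\hat\pi_{M-1}$ generate the group $S_M$ of permutations inside a cell.

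\medskip\noindent{\bf The time step.} Fix $s\ge1$ and $M=4s-2$. The diagonal Pad\'e approximant of the exponential is given by
$$P(z)=\sum_{k=0}^s\frac{(2s-k)!\,s!}{(2s)!\,k!\,(s-k)!}z^k=\prod_{j=1}^s(1+\lambda_jz),\qquad \frac{P(z)}{P(-z)}=e^z+O(z^{2s+1}).$$
Truncate the even series $1/(P(z)P(-z))$ after the power $z^{2s-2}$ and write the result as $Z(z)=\prod_{j=1}^{2s-2}(1+\zeta_jz)$. Then $P(z)P(-z)Z(z)=1+O(z^{2s})$. We choose
\begin{equation}\label{labels}
\ba=\delta\,(\lambda_1,\dots,\lambda_s;\ \zeta_1,\dots,\zeta_{2s-2};\ -\lambda_1,\dots,-\lambda_s).
\end{equation}
Taking logarithms of the two expansions gives
\begin{align}
\sum_{j=1}^s\big(\lambda_j^k-(-\lambda_j)^k\big)&=\begin{cases}1,&k=1,\\0,&2\le k\le2s,\end{cases}\label{pade}\\
\sum_{i=1}^Ma_i^k&=0,\qquad 1\le k\le 2s-1.\label{flat}
\end{align}
Call the three groups in (\ref{labels}) $\mathsf A,\mathsf Z,\mathsf B$. The map $\Phi$ consists of two operations, each keeping the order inside the groups:

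\smallskip
1) in every cell, turn $\mathsf{AZB}$ into $\mathsf{BZA}$;

2) across every cell boundary, turn $\mathsf A|\mathsf B$ into $\mathsf B|\mathsf A$.

\smallskip\noindent
After this the labels are again (\ref{labels}). Thus $\Phi=R_\omega(\ba)$, where $\omega$ carries the edges of $\mathsf A$ one period to the right, carries those of $\mathsf B$ one period to the left, and fixes the others. The two operations use $2s(2s-2)+2s^2=6s^2-4s$ gates per cell, which is fewer than $3s/2$ per site.

For $s=1$ the labels are $\pm\delta/2$ and $\Phi$ is the leapfrog map. For $s=2$ they are the vertices of a regular hexagon, and a step has 16 gates per six sites:
$$\ba=\frac{\delta}{\sqrt{12}}\big(e^{\ii\pi/6},e^{-\ii\pi/6};\ \ii,-\ii;\ -e^{\ii\pi/6},-e^{-\ii\pi/6}\big),$$
$$\Phi=\Sigma_0\Sigma_2\Sigma_4\Sigma_2,\qquad \Sigma_i=\hat\pi_i\hat\pi_{i-1}\hat\pi_{i+1}\hat\pi_i .$$

The variables on which $\Phi$ acts differ from the physical ones by $O(\delta)$. To correct this we define maps $C_k(\ba)$, for arbitrary labels, by $C_1=\id$ and
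\begin{equation}\label{rec}
\begin{aligned}
W_{k,\sigma}(\ba)&=C_k(\sigma\ba)R_\sigma(\ba)C_k(\ba)^{-1},\\
C_{k+1}(\ba)&=\Big(\prod_{\sigma\in S_M}W_{k,\sigma}\big((M!)^{-1/k}\ba\big)\Big)C_k(\ba),
\end{aligned}
\end{equation}
with the product in any fixed order. Our first discretisation is
\begin{equation}\label{psi}
\tilde x=\Psi(x),\qquad \Psi=C\,\Phi\,C^{-1},\qquad C=C_{2s}(\ba),
\end{equation}
with the labels (\ref{labels}). The product $C$ is long. However, $\Psi^m=C\Phi^mC^{-1}$, so it is needed only for entering the data and reading the result.

\medskip\noindent{\bf Theorem.} {\it Let $\kappa\in\mathbb C$ and $s\ge1$, and let $\delta$ be small.

\noindent i) $\Psi$ is a product of periodic layers of gates whose number depends only on $s$. It is therefore explicit, birational and of finite range, and so is its inverse.

\noindent ii) For every $R>0$ there are $\delta_0,\Gamma>0$ such that
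\begin{equation}\label{local}
\|\Psi(x)-\varphi_\delta(x)\|\le\Gamma|\delta|^{2s+1}\qquad\text{for }\|x\|\le R,\ |\delta|\le\delta_0 .
\end{equation}
If a solution $x(t)$ of (\ref{chain}) is bounded on $[0,T]$, then $\|\Psi^m(x(0))-x(m\delta)\|=O(\delta^{2s})$ uniformly for $0\le m\delta\le T$.

\noindent iii) On a periodic chain whose length $K\ge4$ is a multiple of $M$, $\Psi$ preserves the Poisson bracket
\begin{equation}\label{bracket}
\{x_n,x_{n+1}\}=(\kappa+x_n^2)(\kappa+x_{n+1}^2)
\end{equation}
(non-adjacent fields commute) and is Liouville integrable.

\noindent iv) $\Psi$ has an $N$-soliton solution for every $N$. It is the image under $C$ of the solution (\ref{sol}) below.}

\medskip
Part i) is clear from the construction, and the other parts are proved in the Appendix. The bracket (\ref{bracket}) is that of the flow (\ref{chain}), whose Hamiltonian is $\frac12\sum_n\log(\kappa+x_n^2)$. The Lax matrices are
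$$U(x)=\frac{x+J}{x+\ii\sqrt\kappa},\qquad J=\begin{pmatrix}0&1\\-\kappa&0\end{pmatrix},\qquad E(a)=\begin{pmatrix}0&z+a\\-1-\kappa^2az&0\end{pmatrix}.$$
The integrals of $\Phi$ are the Casimir functions of (\ref{bracket}) and the coefficients of
\begin{equation}\label{trace}
\mathcal T(z)=\operatorname{tr}\big(U(x_K)E(a_K)\cdots U(x_1)E(a_1)\big).
\end{equation}
Composing them with $C^{-1}$ gives those of $\Psi$.

\medskip\noindent{\bf Solitons.} Take a background $\alpha$ with $\kappa+\alpha^2\ne0$ and generic wave numbers $p_1,\dots,p_N$. Define
$$k(a)=\frac{\sqrt{(1+\kappa a)^2+4\alpha^2a}}{1-\kappa a},\qquad \nu_j=\frac{p_j-1}{p_j+1},\qquad \phi_j(a)=\frac{k(a)+\nu_j}{k(a)-\nu_j},$$
$$k_n=k(a_n),\qquad \ell_n=\frac{1+\kappa a_n}{1-\kappa a_n},\qquad r_n=\frac{\sqrt\kappa\,k_n+\ii\alpha}{\ell_n\sqrt{\kappa+\alpha^2}},$$
with $k(0)=1$, so that $\phi_j(0)=p_j$. The plane waves $\eta_j(n,m)$ have arbitrary values at $(0,0)$ and satisfy
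\begin{equation}\label{disp}
\frac{\eta_j(n,m)}{\eta_j(n-1,m)}=\phi_j(a_n),\qquad \frac{\eta_j(n,m+1)}{\eta_j(n,m)}=q_j=\prod_{l=1}^s\frac{\phi_j(-\delta\lambda_l)}{\phi_j(\delta\lambda_l)}.
\end{equation}
The tau functions are
$$f_n=\sum_{\mu\in\{0,1\}^N}\prod_j(\beta_j\eta_j)^{\mu_j}\prod_{j<l}A_{jl}^{\mu_j\mu_l},\qquad
g_n=\sum_{\mu\in\{0,1\}^N}\prod_j(\gamma_j\eta_j)^{\mu_j}\prod_{j<l}A_{jl}^{\mu_j\mu_l},$$
where $\eta_j=\eta_j(n,m)$ and
$$\beta_j=\ii\alpha-\sqrt\kappa\,\nu_j,\qquad\gamma_j=\ii\alpha+\sqrt\kappa\,\nu_j,\qquad A_{jl}=\Big(\frac{p_j-p_l}{1-p_jp_l}\Big)^2 .$$
Let $\check f_n,\check g_n$ be the same sums with $\eta_j=\eta_j(n-1,m)\phi_j(a_{n+1})$. Then
\begin{equation}\label{sol}
x_n(m)=\frac{\sqrt{\kappa+\alpha^2}\,(\ell_n+\ell_{n+1})}{\ii\,(k_n+k_{n+1})}\;
\frac{r_nr_{n+1}f_{n+1}g_{n-1}-f_{n-1}g_{n+1}}{r_nf_n\check g_n+r_{n+1}\check f_ng_n}
\end{equation}
satisfies $x(m+1)=\Phi(x(m))$.

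The phase factors and the interaction term depend neither on $\delta$ nor on $s$. For $\kappa=1$ they are those of the differential-difference system in \cite{bc}, up to the normalisation of $\eta_j$, with our $p_j$ equal to their $-\epsilon_jp_j$. Both branches of the dispersion relation are obtained by using $\eta_j$ in one interlaced sequence and $\pm\eta_j$ in the other. The accuracy can be read off directly, since (\ref{pade}) and (\ref{flat}) give
$$\prod_{i=1}^M\phi_j(a_i)=p_j^M\big(1+O(\delta^{2s})\big),\qquad \log q_j=\delta(\kappa+\alpha^2)(p_j-p_j^{-1})+O(\delta^{2s+1}).$$

\section{A second, real discretisation}

For $s\ge2$, condition (\ref{flat}) with $k=2$ forces some labels to be non-real. With real $\kappa$ and real data, the scheme (\ref{psi}) may therefore produce an imaginary part of size $O(\delta^{2s})$. This can be avoided by replacing $C$ with the mean over all orderings of a cell:
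\begin{equation}\label{mean}
F(\ba)(x)=\frac1{M!}\sum_{\sigma\in S_M}R_\sigma(\ba)(x),\qquad \Psi'=F\,\Phi\,F^{-1}.
\end{equation}
By (\ref{cocycle}),
\begin{equation}\label{twist}
F(\sigma\ba)R_\sigma(\ba)=F(\ba),\qquad\sigma\in S_M .
\end{equation}
On any ball $\|x\|\le R$, both $F-\id$ and its Lipschitz constant are $O(\delta)$. For small $\delta$, the inverse $F^{-1}(x)$ is thus the limit of the iteration $y\to x+y-F(y)$, and it is holomorphic in $\delta$.

The inverse also has finite range. The gates of $R_\sigma$ sit at the $M-1$ interior sites of each cell, so the interior values of a cell are transformed among themselves. A boundary value $x_{lM}$ goes into a function of itself and of the interior values of the two adjacent cells. The mean $F$ has the same triangular form, and hence so does $F^{-1}$.

{\it For small $\delta$ the map $\Psi'$ has finite range and satisfies part ii) of the Theorem. If $\kappa$ and $\delta$ are real, it sends real sequences to real sequences.}

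The proof of ii) in the Appendix covers $\Psi'$. For reality, regard $\Psi'(\ba)=F(\ba)R_\omega(\ba)F(\ba)^{-1}$ as a function of the labels. The polynomials $P$ and $Z$ are real, so $\bar\ba=\sigma\ba$ for some $\sigma\in S_M$ which preserves each of the groups $\mathsf A,\mathsf Z,\mathsf B$. Such a $\sigma$ commutes with $\omega$, and (\ref{cocycle}) gives $R_\omega(\bar\ba)R_\sigma(\ba)=R_\sigma(\ba)R_\omega(\ba)$. Together with (\ref{twist}) this yields $\Psi'(\bar\ba)=\Psi'(\ba)$. All formulas have real coefficients, and therefore
$$\overline{\Psi'(\ba)(x)}=\Psi'(\bar\ba)(\bar x)=\Psi'(\ba)(\bar x).$$

\noindent{\bf Remark.} The map $F$ carries the bracket, the integrals and the solitons of $\Phi$ over to $\Psi'$. The price of reality is that $F^{-1}$ is algebraic rather than rational. It is used only once, on the initial data, and the time stepping is still done by $\Phi$.

\section{High order forms of the Lotka-Volterra equation}

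It remains to treat $c_2=0$ and $c_1\ne0$, since otherwise (\ref{sys}) is linear. The interlaced sequences formed from $c_0+c_1Q_n$ and $c_0+c_1R_n$ now solve
\begin{equation}\label{lv}
\dot w_n=w_n(w_{n+1}-w_{n-1}).
\end{equation}
The substitution $w_n=x_{n-1}x_n$ sends (\ref{chain}) with $\kappa=0$ to (\ref{lv}). It sends the gate $G_n(h)$, where now $h(a,b)=a-b$, to the birational map
\begin{equation}\label{lvgate}
(w_{n-1},w_n)\to\frac{(w_{n-1},w_n)}{1-hw_n},\qquad (w_{n+1},w_{n+2})\to\frac{(w_{n+1},w_{n+2})}{1+hw_{n+1}}.
\end{equation}
Build $\Phi$, $C$ and $\Psi$ from this gate. The products $x_{n-1}x_n$ are algebraically independent, so the agreement of the Taylor series of $\Psi$ and $\varphi_\delta$ through $\delta^{2s}$ holds identically in the $w_n$. The estimates in the Appendix then apply unchanged. Thus {\it $\Psi$ is an explicit birational discretisation of (\ref{lv}) of finite range and of order $2s$.}

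For $\kappa=0$ one has
$$U(x_n)E(a_n)=-\frac1{x_n}\begin{pmatrix}1&0\\0&x_n\end{pmatrix}\mathcal L_n\begin{pmatrix}1&0\\0&x_{n-1}^{-1}\end{pmatrix},\qquad
\mathcal L_n=\begin{pmatrix}1&-(z+a_n)w_n\\1&0\end{pmatrix}.$$
By the invariance of the product (\ref{five}) below, the move $\pi_n$ multiplies $\mathcal L_{n+2}\mathcal L_{n+1}\mathcal L_n\mathcal L_{n-1}$ by the same scalar as $w_{n-1}w_{n+1}$ and $w_nw_{n+2}$. On a periodic chain whose length $K\ge4$ is a multiple of $M$, the map $\Phi$ therefore conserves $\operatorname{tr}(\mathcal L_K\cdots\mathcal L_1)/(w_2w_4\cdots w_K)$.

In (\ref{sol}) we now have $f=g$, $\ell_n=1$ and $r_n=\ii$. The $N$-soliton solution of the Lotka-Volterra map $\Phi$ is
$$w_n=\frac{4\alpha^2}{(k_{n-1}+k_n)(k_n+k_{n+1})}\,\frac{g_{n-2}\,g_{n+1}}{\check g_{n-1}\,\check g_n}.$$

\section{Conclusions}

Every nonlinear system of the form (\ref{sys}) has explicit integrable discretisations of finite range and of arbitrarily high order, and the cost of a step grows only linearly with the order. The whole set of order conditions reduces to the power sum identities (\ref{pade}) and (\ref{flat}).

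The coefficients of the schemes are periodic in $n$ rather than constant, and the changes of variables $C$ and $F$ have not been made economical. We have not determined whether the period $4s-2$ is minimal, nor whether a scheme with $s\ge2$ can be real and birational at once. The proof of the order uses little beyond the relations (\ref{cox}) and $h(a,a)=0$, so we expect the construction to work for other lattices as well.

\section{Appendix: Proof of the Theorem}

For $\kappa\ne0$, the rescaling $x\to x/\sqrt\kappa$, $a\to\kappa a$, $z\to\kappa z$ reduces the gates and the trace (\ref{trace}) to the case $\kappa=1$, the latter up to a constant factor. An identity proved for $\kappa=1$ therefore holds for $\kappa\ne0$, and by continuity for $\kappa=0$.

\medskip\noindent{\bf The relations (\ref{cox}).} The first follows from $h(b,a)=-h(a,b)$. The gates $G_n$ and $G_{n+2}$ both fix $x_n$ and $x_{n+2}$. They act on $x_{n+1}$ by M\"obius maps with matrices of the form $\left(\begin{smallmatrix}1&\kappa\tau\\-\tau&1\end{smallmatrix}\right)$, which commute. More distant gates share no variable. This proves the third relation.

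For the second, take $\kappa=1$ and introduce a potential by
\begin{equation}\label{pot}
\frac{1+\ii x_n}{1-\ii x_n}=\frac{y_{n+1}}{y_{n-1}}.
\end{equation}
The gate $G_n(h)$ multiplies $y_n$ by $(1+\ii hx_n)/(1-\ii hx_n)$ and fixes the other $y_l$. In the move $\pi_n$ we have $(1+h)/(1-h)=\ell_n/\ell_{n+1}$. Regard the chain as a path in a cubic lattice, with one direction for each label, and denote shifts in these directions by subscripts in parentheses. A move then replaces the corner $y,y_{(1)},y_{(12)}$ of a square by the corner $y,y_{(2)},y_{(12)}$, where
\begin{equation}\label{quad}
\frac{y_{(2)}}{y_{(1)}}=\frac{\ell_1y_{(12)}+\ell_2y}{\ell_2y_{(12)}+\ell_1y}.
\end{equation}
This is the lattice potential mKdV equation, which is consistent around the cube \cite{abs}: starting from $y,y_{(1)},y_{(2)},y_{(3)}$, all three faces through the opposite vertex give
$$y_{(123)}=\frac{\sum_{\rm cyc}\ell_1(\ell_2^2-\ell_3^2)\,y_{(2)}y_{(3)}}{\sum_{\rm cyc}\ell_1(\ell_2^2-\ell_3^2)\,y_{(1)}}.$$
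Generic values on the path $y,y_{(1)},y_{(12)},y_{(123)}$ determine $y_{(2)}$, $y_{(13)}$ and $y_{(3)}$ in turn, and so extend to a solution on the cube. Both $\pi_n\pi_{n+1}\pi_n$ and $\pi_{n+1}\pi_n\pi_{n+1}$ turn this path into $y,y_{(3)},y_{(23)},y_{(123)}$. Hence they coincide.

\medskip\noindent{\bf Proof of ii).} In Steps 1--4 the labels are taken from a finite set of formal parameters, and ``degree'' means degree in these parameters. A map is a sequence of formal power series in the parameters, with coefficients polynomial in the fields. A sequence of maps converges if every coefficient is eventually constant. Composition respects such limits.

\smallskip\noindent{\it Step 1. The change of variables.} We claim that for all $\sigma\in S_M$
\begin{equation}\label{W}
W_{k,\sigma}(\ba)=\id+\text{terms of degree}\ge k .
\end{equation}
This is clear for $k=1$. Assume it for $k$, and let $e_\sigma(\ba)$ be the term of degree $k$. By (\ref{cocycle}), $W_{k,\rho\sigma}(\ba)=W_{k,\rho}(\sigma\ba)W_{k,\sigma}(\ba)$, so $e_{\rho\sigma}(\ba)=e_\rho(\sigma\ba)+e_\sigma(\ba)$. Averaging over $\rho$, we find that $e=\frac1{M!}\sum_\rho e_\rho$ satisfies
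$$e(\ba)=e(\sigma\ba)+e_\sigma(\ba).$$
Since $e_\sigma$ is homogeneous of degree $k$, the product in (\ref{rec}) is $D(\ba)=\id+e(\ba)+\dots$. The term of degree $k$ in $W_{k+1,\sigma}=D(\sigma\ba)W_{k,\sigma}(\ba)D(\ba)^{-1}$ is then $e(\sigma\ba)+e_\sigma(\ba)-e(\ba)=0$. This proves (\ref{W}). In particular,
\begin{equation}\label{approx}
C(\sigma\ba)R_\sigma(\ba)C(\ba)^{-1}=\id+\text{terms of degree}\ge2s .
\end{equation}
By (\ref{twist}), $F$ also satisfies (\ref{approx}). Steps 2--4 use only (\ref{approx}) and $C(0)=\id$, so they apply to $\Psi'$ too.

\smallskip\noindent{\it Step 2. Sweeps.} The gate at $n$ adds to $x_{n\pm1}$ a series of positive degree which involves only $x_n$ and $x_{n\pm1}$. Induction on the number of gates gives the following locality property. If all gates at distance greater than $d$ from a site $n_0$ are deleted from a finite product, then its component $n$ changes only in degrees $\ge d+1-|n-n_0|$. In particular, gates whose positions tend to infinity disappear in the limit.

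For any sequence of labels $\ba$, periodic or not, and one more parameter $b$, the limit
$$B_b(\ba)=\lim_{d\to\infty}G_d\big(h(b,a_{d+1})\big)\cdots G_{-d}\big(h(b,a_{-d+1})\big)$$
therefore exists. It describes a label $b$ passing through the chain from left to right. Put $X_b(\ba)=SB_b(\ba)$, where $(Sx)_n=x_{n-1}$. These maps have three properties.

\smallskip
a) {\it For periodic labels and $\sigma\in S_M$, $X_b(\sigma\ba)R_\sigma(\ba)=R_\sigma(\ba)X_b(\ba)$.}

Let $h_0=h(a_n,a_{n+1})$. The second relation in (\ref{cox}), for the labels $b,a_n,a_{n+1}$, reads
$$G_n(h(b,a_n))\,G_{n-1}(h(b,a_{n+1}))\,G_n(h_0)=G_{n-1}(h_0)\,G_n(h(b,a_{n+1}))\,G_{n-1}(h(b,a_n)).$$
Distant gates commute, so $B_b(\pi_n\ba)G_n(h_0)=G_{n-1}(h_0)B_b(\ba)$. Since $SG_{n-1}=G_nS$, this is the claim for a single move. Apply it to the moves with $n\equiv i\pmod M$ and $|n|\le d$, and let $d\to\infty$. This gives the claim for a layer, and hence for $\sigma$.

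\smallskip
b) {\it For zero labels, $B_b(0)B_{b'}(0)=B_{b'}(0)B_b(0)$.}

Put $b,b'$ on the edges $-d-1,-d$ and zero on the others. One may move $b'$ to the edge $d+1$, move $b$ to the edge $d$, and exchange the two. One may also exchange them first, and then move $b$ to $d+1$ and $b'$ to $d$. The permutations are equal, so by (\ref{cox}) the maps are equal. As $d\to\infty$ the exchange gates disappear and b) remains.

\smallskip
c) {\it For the labels (\ref{labels}), $\Phi=\prod_{j=1}^sX_{\delta\lambda_j}(\ba)X_{-\delta\lambda_j}(\ba)^{-1}$.}

If $b=a_i$, the gates of $B_b(\ba)$ at the sites $n\equiv i-1\pmod M$ are trivial, because $h(a_i,a_i)=0$. The infinite product breaks into commuting finite pieces, and
$$X_{a_i}(\ba)=S\,\hat\pi_{i+M-2}\cdots\hat\pi_{i+1}\hat\pi_i ,$$
where $S$ shifts the labels along with the fields. This word carries the edges $n\equiv i$ one period to the right and fixes the others. The product in c) therefore performs the permutation $\omega$. The shifts cancel, by $S\hat\pi_iS^{-1}=\hat\pi_{i+1}$, so it is a product of layers and equals $R_\omega(\ba)$.

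\smallskip\noindent{\it Step 3. Removing the labels.} Take independent parameters $\ba$ and $\mathbf b=(b_1,\dots,b_s)$, and set
$$Y(\mathbf b,\ba)=C(\ba)\Big(\prod_{j=1}^sX_{b_j}(\ba)X_{-b_j}(\ba)^{-1}\Big)C(\ba)^{-1}=\sum_{k\ge0}Y_k(\mathbf b,\ba),$$
where $Y_k$ is homogeneous of degree $k$ in $\ba$. By a), $Y(\mathbf b,\sigma\ba)$ is the conjugate of $Y(\mathbf b,\ba)$ by the map (\ref{approx}). Hence $Y_k$ is symmetric in $\ba$ for $k<2s$. Also $Y(0,\ba)=\id$, so for $k\ge1$ every term of $Y_k$ contains some $b_j$.

Now substitute (\ref{labels}) and $b_j=\delta\lambda_j$. By c), $Y$ becomes $\Psi$. A homogeneous symmetric polynomial of degree $k\ge1$ is a polynomial without constant term in the first $k$ power sums. By (\ref{flat}), $Y_k$ therefore vanishes for $1\le k<2s$. For $k\ge2s$ we have $Y_k=O(\delta^{2s+1})$. Finally, $S$ commutes with $B_b(0)$. We obtain
\begin{equation}\label{reduced}
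\Psi=\prod_{j=1}^sB_{\delta\lambda_j}(0)B_{-\delta\lambda_j}(0)^{-1}+O(\delta^{2s+1}).
\end{equation}

\smallskip\noindent{\it Step 4. The Pad\'e conditions.} Substitution of $B_b(0)$ is a ring automorphism which is the identity modulo $b$. Its logarithm is therefore a derivation $\sum_{k\ge1}b^kV_k$. By b), the vector fields $V_k$ commute. Since $h(b,0)=b$, summing the first order terms of (\ref{gate}) gives
$$V_1=\sum_n(\kappa+x_n^2)(x_{n+1}-x_{n-1})\frac{\partial}{\partial x_n}.$$
By (\ref{pade}), the product in (\ref{reduced}) is
$$\exp\Big(\sum_{k\ge1}\delta^k\sum_{j=1}^s\big(\lambda_j^k-(-\lambda_j)^k\big)V_k\Big)=\exp(\delta V_1)+O(\delta^{2s+1}).$$
Thus $\Psi$ and $\varphi_\delta$ have the same Taylor coefficients through $\delta^{2s}$.

\smallskip\noindent{\it Step 5. Estimates.} There are finitely many layers, and all their parameters are $O(\delta)$. Given $R$, there is thus a $\delta_0$ such that, for $\|x\|\le R$, every component of $\Psi(x)$ is holomorphic in $|\delta|\le\delta_0$ and bounded by $2R$. The same holds for $\Psi'$ by Section 3, and for $\varphi_\delta$ by Picard iteration. The Schwarz lemma now gives (\ref{local}) with $\Gamma=4R\,\delta_0^{-2s-1}$.

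Suppose $\|x(t)\|\le R-1$ on $[0,T]$, and let $d_m=\|\Psi^m(x(0))-x(m\delta)\|$. On the ball of radius $R$, the map $\varphi_\delta$ has Lipschitz constant at most $1+\Lambda\delta$ for some $\Lambda$. As long as $d_m\le1$,
$$d_{m+1}\le(1+\Lambda\delta)d_m+\Gamma\delta^{2s+1}.$$
By induction $d_m\le\Gamma Te^{\Lambda T}\delta^{2s}$ for $m\delta\le T$, provided $\delta$ is so small that this bound is below $1$.

\medskip\noindent{\bf Proof of iii).} We follow the method of \cite{fv}, with arbitrary labels. In the variables $\vartheta_n=\int dx_n/(\kappa+x_n^2)$ the bracket is $\{\vartheta_n,\vartheta_{n+1}\}=1$. As $K$ is even, it has rank $K-2$, and its Casimir functions are the sums of $\vartheta_n$ over even and over odd $n$. A gate adds a function of $\vartheta_n$ to $\vartheta_{n-1}$ and subtracts it from $\vartheta_{n+1}$. It is thus the time-one flow of a Hamiltonian depending only on $\vartheta_n$. So $\Phi$ and $C$ preserve the bracket and the Casimir functions, and it suffices to find $K/2-1$ further independent commuting integrals of $\Phi$.

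For $\tau=h(a,b)x$ we have
\begin{equation}\label{lax}
(1+\tau J)E(a)U(x)E(b)=E(b)U(x)E(a)(1+\tau J).
\end{equation}
Indeed, the off-diagonal entries agree for every $\tau$. Both diagonal entries give the condition
$$x(a-b)(1-\kappa^2z^2)=\tau(1-\kappa^2ab)(1-\kappa^2z^2).$$
With $\tau=hx_n$, the gate (\ref{gate}) multiplies $U(x_{n\pm1})$ by $(1\pm\tau J)/(1\pm\ii\sqrt\kappa\,\tau)$, and these two factors are inverse to each other. By (\ref{lax}), the move $\pi_n$ does not change the product
\begin{equation}\label{five}
U(x_{n+1})E(a_{n+1})U(x_n)E(a_n)U(x_{n-1}).
\end{equation}
Since $\Phi$ restores the labels, it conserves $\mathcal T(z)$.

Take $\kappa=1$, $x_n=\tan\vartheta_n$ and $\mu=(1-z)/(1+z)$. In the eigenbasis $(1,\pm\ii)^T$ of $J$ we find $\mathcal T(z)={\rm const}\cdot(1+z)^Ke^{\ii\sum\vartheta_n}\,t(\mu)$, where
$$t(\mu)=\operatorname{tr}\prod_{n=K}^{1}\begin{pmatrix}e^{-\ii\vartheta_n}&0\\0&e^{\ii\vartheta_n}\end{pmatrix}\begin{pmatrix}1&\mu/\ell_n\\ \mu/\ell_n&1\end{pmatrix}=\sum_{j=0}^{K/2}t_j\mu^{2j}.$$
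Realise the bracket by $\vartheta_n=\psi_n+\chi_{n+1}$, with independent canonical pairs $\{\chi_n,\psi_n\}=1$. Then $t(\mu)=\operatorname{tr}(L_K\cdots L_1)$, where
$$L_n(\mu)=\begin{pmatrix}e^{-\ii(\psi_n+\chi_n)}&\mu\ell_n^{-1}e^{-\ii(\psi_n-\chi_n)}\\ \mu\ell_n^{-1}e^{\ii(\psi_n-\chi_n)}&e^{\ii(\psi_n+\chi_n)}\end{pmatrix}.$$
Comparing entries gives $\{L_n(\mu)\overset{\otimes}{,}L_n(\nu)\}=[r,L_n(\mu)\otimes L_n(\nu)]$ with
$$r=\frac{2}{\mu^2-\nu^2}\Big((\mu^2+\nu^2)(e_{11}\otimes e_{11}+e_{22}\otimes e_{22})+2\mu\nu(e_{12}\otimes e_{21}+e_{21}\otimes e_{12})\Big).$$
This matrix depends only on $\mu/\nu$, so it is the same for all $n$. The same relation then holds for $L_K\cdots L_1$, and taking the trace gives $\{t(\mu),t(\nu)\}=0$. Hence the coefficients of $\mathcal T$ commute for every $\kappa$.

It remains to prove independence. We use the fact that Laurent polynomials are algebraically independent if their lexicographically leading exponents are linearly independent. The coefficient $t_j$ is a sum, with nonzero coefficients, of the monomials $\exp(\ii\sum\pm\vartheta_n)$ whose cyclic sequence of signs changes $2j$ times. Its leading exponent consists of $K-2j$ signs $+$ followed by $j$ pairs $(+,-)$. These $K/2+1$ vectors are linearly independent. Since $t_0$ and $t_{K/2}$ are Casimir functions, $t_1,\dots,t_{K/2-1}$ are the required integrals for $\kappa\ne0$.

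For $\kappa=0$ we have $\vartheta_n=-1/x_n$ and $U(x_n)E(a_n)=\left(\begin{smallmatrix}\vartheta_n&z+a_n\\-1&0\end{smallmatrix}\right)$, so $\mathcal T$ is the trace known from the dressing chain \cite{vs}. For $0\le j\le K/2-2$, the coefficient of $z^j$ has the leading monomial $\vartheta_1\cdots\vartheta_{K-2j}$. The Casimir functions have the leading monomials $\vartheta_1$ and $\vartheta_2$. These $K/2+1$ exponents are again linearly independent.

\medskip\noindent{\bf Proof of iv).} Take $\kappa=1$. Solitons of (\ref{quad}) on a multidimensional lattice are known \cite{nah}, and we derive the form needed here. Regard $f$ and $g$ as polynomials in $\eta_1,\dots,\eta_N$, and note that $A_{jl}=(\nu_j-\nu_l)^2/(\nu_j+\nu_l)^2$. Let the subscript $[k]$ denote the substitution $\eta_j\to\eta_j(k+\nu_j)/(k-\nu_j)$, whose inverse is $[-k]$. The $N$-soliton sum with this interaction term satisfies the Hirota-Miwa equation \cite{miwa}: for all $k,k',k''$,
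$$(k-k')\,g_{[k][k']}\,g_{[k'']}+(k'-k'')\,g_{[k'][k'']}\,g_{[k]}+(k''-k)\,g_{[k''][k]}\,g_{[k']}=0 .$$
We have $f=g_{[-\ii\alpha]}$. Extend $f$ and $g$ to $\mathbb Z^M$ by letting the shift in direction $i$ act as $[k_i]$. For any two directions, called $1$ and $2$, choose $(k,k',k'')=(k_1,-k_2,-\ii\alpha)$ and apply $[k_2]$. Since $k_i\pm\ii\alpha=\sqrt{1+\alpha^2}\,\ell_ir_i^{\pm1}$, the result is
\begin{equation}\label{bil}
(k_1+k_2)\,r_2f_{(2)}g_{(1)}=\sqrt{1+\alpha^2}\,\big(\ell_1r_1r_2f_{(12)}g+\ell_2fg_{(12)}\big).
\end{equation}
The same equation holds with $1$ and $2$ exchanged. The quotient of the two equations says that $y=(f/g)\prod_ir_i^{n_i}$ solves (\ref{quad}) on every square of $\mathbb Z^M$.

Restrict $y$ to a path whose $n$-th step has the direction $n$ modulo $M$, and define $x_n$ by (\ref{pot}):
$$\ii x_n=\frac{r_nr_{n+1}f_{n+1}g_{n-1}-f_{n-1}g_{n+1}}{r_nr_{n+1}f_{n+1}g_{n-1}+f_{n-1}g_{n+1}}.$$
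The sum of the two equations (\ref{bil}) expresses the denominator through $r_nf_n\check g_n+r_{n+1}\check f_ng_n$, and this gives (\ref{sol}).

Each move of $\Phi$ flips one corner of the path, and by (\ref{quad}) the new fields are those of the same function $y$ on the new path. When the label $a_i$ passes a site to the right, the coordinate $n_i$ of that site decreases by one. When it passes to the left, the coordinate increases by one. So $\Phi$ translates the whole path by $-1$ in each direction of $\mathsf A$ and by $+1$ in each direction of $\mathsf B$. This multiplies $\eta_j$ by the factor $q_j$ in (\ref{disp}), which completes the proof.

\end{document}
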